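\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\N}{\mathbb N}

\begin{document}
\title[HILBERT FUNCTIONS OF FLAT COUPLES]{HILBERT FUNCTIONS OF FLAT COUPLES\\ OF LOCAL RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
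Lech and Hironaka asked whether the Hilbert function of a local ring,
summed suitably often, is bounded by that of any flat local extension.
We prove Hironaka's inequality for every flat extension, in every degree
and characteristic, up to the factor $(c-1)!$, where $c$ is the
embedding codimension of the closed fiber. No factor is needed when
$c\leq 2$. We also answer Lech's question affirmatively, for arbitrary
$c$, when the tangent cone of the fiber is Cohen--Macaulay with a pure
resolution. Both questions remain open in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring, and write $\ell(-)$ for length.
The Hilbert function of $R$ and its sum transforms are
\[
H_R^{(0)}(k)=\ell(\m^k/\m^{k+1}),\qquad
H_R^{(i+1)}(k)=\sum_{j=0}^k H_R^{(i)}(j).
\]
Thus $H_R^{(1)}(k)=\ell(R/\m^{k+1})$. The Hilbert series is
$h_R(z)=\sum_k H_R^{(0)}(k)z^k$.

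\begin{definition}
A \emph{flat couple} is a flat local homomorphism $(R,\m)\to(S,\n)$ of
Noetherian local rings. Its closed fiber is $F=S/\m S$, and we put
\[
\delta=\dim F,\qquad c=\edim F-\dim F.
\]
\end{definition}

The Lech--Hironaka problem concerns the inequalities
\[
H_R^{(\delta+i)}(k)\leq H_S^{(i)}(k)\quad\text{for all }k\geq0.
\tag{$\mathrm L_i$}
\]
Each of them implies the next. Lech \cite{L2} asked in 1964 whether every
flat couple satisfies $(\mathrm L_i)$ for some $i$, and Hironaka
\cite{Hi} asked whether one can take $i=1$. Larfeldt and Lech \cite{L-L}
tied the problem to the behavior of Hilbert functions under localization
in rings that need not be excellent. An affirmative answer would imply
Lech's conjecture on multiplicities. After the bounds of Lech \cite{L1}
and Ma \cite{Ma}, that conjecture was recently proved in \cite{O}.

\begin{thm}[OpenAI]
Every flat couple satisfies $e(R)\leq e(S)$.
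\end{thm}

This theorem compares leading coefficients. It gives no information in an
individual degree, and it is trivial for Artinian rings, to which
$(\mathrm L_1)$ can be reduced. The known cases of the inequalities
$(\mathrm L_i)$ require a special fiber. Lech \cite{L2} treated
zero-dimensional complete intersections. For rings containing a field,
Herzog \cite{He1,He2,He3} treated fibers whose deformations are
unobstructed or tangentially flat, and Richter \cite{R} treated Artinian
fibers whose tangent cones are defined by quadratic monomials. In
Section~2 we prove a comparison that places no condition on the fiber.

\medskip

\noindent\textbf{Main Theorem} (Theorem~\ref{main}). Let $R\to S$ be a
flat couple and let $k\geq0$.
\begin{enumerate}
\item[(a)] If $c\leq2$, then $H_R^{(\delta)}(k)\leq H_S^{(0)}(k)$.
\item[(b)] If $c\geq2$, then
$H_R^{(\delta+1)}(k)\leq (c-1)!\,H_S^{(1)}(k)$.
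\item[(c)] If $c\geq2$, then
$H_R^{(\delta+1)}(k)\leq H_S^{(1)}\bigl((c-1)k\bigr)$.
\end{enumerate}

\medskip

The constants do not depend on $R$, on $k$, or on the multiplicity of $F$,
and nothing is assumed about the characteristic or the residue fields. To
our knowledge, (b) and (c) are the first bounds of this kind that hold for
all flat couples. Part (a) overlaps with Herzog's results on unobstructed
fibers when the rings contain a field. We stress that for $c\geq3$ the
theorem falls short of $(\mathrm L_1)$.

The proof rests on a characteristic-free substitute for the filtration
inequality $\ell(S/\fa^{[q]})\leq\ell(S/\fa)\,\ell(S/\n^{[q]})$ of
Hilbert--Kunz theory; see \cite[2.1]{H-Y}. The passage to monomials goes
back to Lech \cite{L1}, and Meng \cite{Me} applied it to flat couples. For
homogeneous ideals of polynomial rings in characteristic zero, Dinh and
H\`a \cite{D-H} obtained related bounds by reduction modulo $p$.

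\medskip

In Section~3 we combine the same counting argument with a weighted form of
a criterion of Herzog. This settles Lech's question, with no extra factor
and no bound on $c$, whenever the tangent cone of $F$ is Cohen--Macaulay
with a pure resolution.

\section{The Main Result}

We need three lemmas, none of which involves flatness. The first uses a
comparison of kernels and cokernels familiar from the theory of $\m$-full
ideals \cite{W}.

\begin{lem}\label{kernel}
Let $(S,\n)$ be a Noetherian local ring, $\fb$ an $\n$-primary ideal,
$x\in\n$, and $\fa=\fb+xS$. Then for every $k\geq0$,
\[
\ell(\fa^k/\fa^{k+1})\geq\ell(\fb^k/\fa\fb^k).
\]
\end{lem}

\begin{proof}
The module $M=\fa^k/\fb^{k+1}$ has finite length and contains
$M'=\fb^k/\fb^{k+1}$. Since $\fa^{k+1}=\fb^{k+1}+x\fa^k$, we have
$M/xM=\fa^k/\fa^{k+1}$. Also $M'/xM'=\fb^k/\fa\fb^k$. Hence it suffices to
note that
\[
\ell(M/xM)=\ell(0:_Mx)\geq\ell(0:_{M'}x)=\ell(M'/xM').\qedhere
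\]
\end{proof}

Next we set up standard monomials in a form that needs no coefficient
field. Fix generators $y_1,\dots,y_s$ of $\n$, not necessarily minimal.
Order $\N^s$ first by the degree $|\mu|=\sum\mu_i$ and then
lexicographically. Let $\fs_\mu$ be the ideal generated by the monomials
$y^\nu$ with $\nu>\mu$. The order is compatible with addition, so
\begin{equation}\label{mult}
y^\nu\fs_\mu\subseteq\fs_{\mu+\nu}
\quad\text{and}\quad
\fs_\mu\fs_\nu\subseteq\fs_{\mu+\nu}.
\end{equation}
For an ideal $\fb$ of $S$ put
\[
B(\fb)=\{\mu\in\N^s: y^\mu\notin\fs_\mu+\fb\},\qquad B=B(0).
\]
Clearly $B(\fb)\subseteq B$, and $\mu\notin B(\fb)$ whenever
$y^\mu\in\fb$.

\begin{lem}\label{standard}
The set $B$ is closed under decreasing coordinates. Moreover,
\[
H_S^{(0)}(k)=\#\{\mu\in B:|\mu|=k\},
\]
and $\ell(S/\fb)=\#B(\fb)$ for every $\n$-primary ideal $\fb$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{mult}. The ideals $(y^\mu)+\fs_\mu$
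form a descending chain that passes through every power of $\n$, and the
term after $(y^\mu)+\fs_\mu$ is $\fs_\mu$. The quotient of these two terms
is cyclic and killed by $\n$. So it has length $1$ if $\mu\in B$, and
length $0$ otherwise. This gives the second claim. The image of the chain
in $S/\fb$ gives the third.
\end{proof}

\begin{lem}\label{powers}
Let $\fa$ be an $\n$-primary ideal with $\n=\fa+(x_1,\dots,x_r)$, where
$r\geq1$. Then for every $k\geq0$,
\[
\frac{\ell(S/\fa^{k+1})}{\ell(S/\fa)}\leq
\min\bigl\{\,r!\,H_S^{(1)}(k),\ H_S^{(1)}(rk)\,\bigr\}.
\]
\end{lem}

\begin{proof}
Take for $y$ a list $t_1,\dots,t_N$ of generators of $\fa$ followed by
$x_1,\dots,x_r$, and write monomials as $t^\alpha x^\beta$. Put
\[
C=\{(\alpha,\gamma)\in B:|\alpha|+\max_i\gamma_i\leq k\}.
\]
We first show that
\begin{equation}\label{box}
\ell(S/\fa^{k+1})\leq\ell(S/\fa)\cdot\#C.
\end{equation}

Let $(\alpha,\beta)\in B(\fa^{k+1})$. Then $|\alpha|\leq k$, so
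$q=k+1-|\alpha|$ is positive. Division with remainder gives
\[
\beta=qb+\gamma,\qquad b\in\N^r,\quad 0\leq\gamma_i<q.
\]
By Lemma~\ref{standard} we have $(\alpha,\gamma)\in B$, and hence
$(\alpha,\gamma)\in C$.

We claim that $(0,b)\in B(\fa)$. If not, then $x^b-g\in\fa$ for some
$g\in\fs_{(0,b)}$, and therefore
\[
t^\alpha x^\gamma(x^b-g)^q\in\fa^{|\alpha|+q}=\fa^{k+1}.
\]
By \eqref{mult}, the left side is congruent to $t^\alpha x^\beta$ modulo
$\fs_{(\alpha,\beta)}$. This contradicts
$(\alpha,\beta)\in B(\fa^{k+1})$, and the claim follows.

Since $\alpha$ determines $q$, the map
$(\alpha,\beta)\mapsto\bigl((0,b),(\alpha,\gamma)\bigr)$ is an injection of
$B(\fa^{k+1})$ into $B(\fa)\times C$. Lemma~\ref{standard} now yields
\eqref{box}.

It remains to bound $\#C$. Every element of $C$ has degree at most $rk$,
so $\#C\leq H_S^{(1)}(rk)$. For the other bound, cover $C$ by $r!$ subsets
according to the ordering of $\gamma_1,\dots,\gamma_r$. On the subset where
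$\gamma_1\geq\dots\geq\gamma_r$, consider the map
\[
(\alpha,\gamma)\longmapsto
(\alpha,\ \gamma_1-\gamma_2,\dots,\gamma_{r-1}-\gamma_r,\ \gamma_r).
\]
It is injective. It increases no coordinate, so its values lie in $B$.
These values have degree $|\alpha|+\gamma_1\leq k$. The subset therefore
has at most $H_S^{(1)}(k)$ elements, and the same argument applies to every
other ordering.
\end{proof}

To pass to fibers of positive dimension we use Bennett's inequality
\cite{B}, in the form obtained by Singh \cite{S}: if $A$ is a complete
Noetherian local ring and $P$ is a prime ideal with $\dim A/P=\delta$, then
\begin{equation}\label{bennett}
H_{A_P}^{(\delta)}(k)\leq H_A^{(0)}(k)\quad\text{for all }k\geq0.
\end{equation}

\begin{thm}\label{main}
Let $(R,\m)\to(S,\n)$ be a flat couple whose closed fiber has dimension
$\delta$ and embedding dimension $\delta+c$. Let $k\geq0$.
\begin{enumerate}
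\item[(a)] If $c\leq2$, then $H_R^{(\delta)}(k)\leq H_S^{(0)}(k)$.
\item[(b)] If $c\geq2$, then
$H_R^{(\delta+1)}(k)\leq (c-1)!\,H_S^{(1)}(k)$.
\item[(c)] If $c\geq2$, then
$H_R^{(\delta+1)}(k)\leq H_S^{(1)}\bigl((c-1)k\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $F$ is Artinian of embedding dimension at most $c$.
Increasing $c$ if necessary, we may assume $c\geq2$. Write
$\n=\m S+(x_1,\dots,x_c)$, allowing some $x_i$ to be zero, and put
$\fa=\m S+x_1S$. By flatness, $\m^jS/\m^{j+1}S$ is a free $F$-module of
rank $H_R^{(0)}(j)$. So Lemma~\ref{kernel}, applied with $\fb=\m S$, gives
\begin{equation}\label{lower}
\ell(\fa^j/\fa^{j+1})\geq\ell(S/\fa)\,H_R^{(0)}(j)
\quad\text{for all }j\geq0.
\end{equation}

Assume $c=2$, so that $\n=\fa+x_2S$. Apply Lemma~\ref{kernel} again, now to
$\fa\subseteq\n$. It shows that $H_S^{(0)}(k)\geq\ell(\fa^k/\n\fa^k)$.
Hence the $S/\fa$-module $\fa^k/\fa^{k+1}$ is generated by $H_S^{(0)}(k)$
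elements, and
\[
\ell(\fa^k/\fa^{k+1})\leq\ell(S/\fa)\,H_S^{(0)}(k).
\]
Together with \eqref{lower}, this proves (a) for Artinian fibers.

For any $c\geq2$, summing \eqref{lower} over $j\leq k$ gives
\[
H_R^{(1)}(k)\leq\frac{\ell(S/\fa^{k+1})}{\ell(S/\fa)}.
\]
Since $\n=\fa+(x_2,\dots,x_c)$, Lemma~\ref{powers} applies with $r=c-1$.
This proves (b) and (c) for Artinian fibers.

Now let $\delta$ be arbitrary. Completing $S$ preserves flatness, the
Hilbert function, $\delta$ and $c$, so we may assume that $S$ is complete.
Choose a minimal prime $P$ of $\m S$ with $\dim S/P=\delta$. By Cohen's
theorem, $F$ is a quotient of a regular local ring of dimension
$\delta+c$, and $P$ corresponds to a prime of height $c$ in that ring.
Hence $R\to S_P$ is a flat couple whose fiber is Artinian of embedding
dimension at most $c$. Apply the cases already proved to $R\to S_P$ and sum
the resulting inequalities $\delta$ times. For (c), note that if
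$f(j)\leq g((c-1)j)$ for all $j$ and $g\geq0$, then
\[
\sum_{j\leq k}f(j)\leq\sum_{j\leq(c-1)k}g(j).
\]
Finally, use \eqref{bennett} and its first sum transform to pass from
$S_P$ to $S$.
\end{proof}

The same bounds hold for localizations, with no assumption of excellence.

\begin{cor}
Let $A$ be any Noetherian local ring and $\fp$ a prime ideal. Put
$\delta=\dim A/\fp$ and $c=\edim(A/\fp)-\delta$. Then the three assertions
of Theorem~\ref{main} hold with $A_\fp$ in place of $R$ and $A$ in place of
$S$.
\end{cor}

Indeed, choose a minimal prime $P$ of $\fp\widehat A$ with
$\dim\widehat A/P=\delta$. It contracts to $\fp$ by going down. As above,
$A_\fp\to\widehat A_P$ is a flat couple whose fiber is Artinian of
embedding dimension at most $c$. The last paragraph of the proof then
applies unchanged.

\begin{remark}
The constant $r!$ in Lemma~\ref{powers} is optimal. To see this, take $S$
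regular of dimension $r$ and $\fa=\n^a$, and let $a$ and $k$ tend to
infinity. Removing the factor from Theorem~\ref{main}(b) therefore requires
a use of flatness beyond \eqref{lower}.
\end{remark}

\section{An extension of Herzog's criterion}

Write the tangent cone of the fiber as $\gr F=P/J^*$, where $P$ now denotes
a standard graded polynomial ring in $v=\edim F$ variables over the residue
field of $S$. A flat couple is \emph{tangentially flat} if $\gr R\to\gr S$
is flat. For rings containing a field, Herzog \cite{He2,He3} deduces
tangential flatness from the vanishing of $\Hom_P(J^*,P/J^*)$ in degrees
less than $-1$.

This condition fails for quite simple fibers. If $K$ is a field and
$w\geq2$, then
\[
K[[t]]\longrightarrow K[[t,x_1,x_2,x_3]]/(x_1^w-t,\ x_2^w,\ x_3^w)^2
\]
is a flat couple, but $t^2$ maps to zero in the tangent cone of the target.
We allow such behavior by giving $\m$ the weight $w$.

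Recall that a Cohen--Macaulay ring $P/J^*$ of codimension $c$ has a
\emph{pure resolution} if its minimal free resolution has the form
\[
0\to L_c\xrightarrow{\partial_c}\cdots\xrightarrow{\partial_1}L_0=P,
\qquad L_j=P(-d_j)^{b_j},\quad 0=d_0<d_1<\dots<d_c.
\]
Examples are given by powers of complete intersections of forms of one
degree, and by ideals of maximal minors of the expected codimension when
all entries of the matrix have the same degree.

\begin{thm}\label{pure}
Let $R\to S$ be a flat couple such that $\gr F$ is Cohen--Macaulay with a
pure resolution. Then there is an integer $i$ such that
\[
H_R^{(\delta+i)}(k)\leq H_S^{(i)}(k)\quad\text{for all }k\geq0.
\]
\end{thm}

The case $c=0$ is contained in Theorem~\ref{main}(a). From now on we assume
$c\geq1$ and put
\[
w=\min_{1\leq j\leq c}(d_j-d_{j-1}),\qquad d=d_1.
\]
Write $h_F(u)=\kappa(u)/(1-u)^v$, where $\kappa(u)=\sum_j(-1)^jb_ju^{d_j}$.
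The first two lemmas draw opposite consequences from the number $w$: it
limits the degrees of deformations, and it forces $F$ to be large.

\begin{lem}\label{normal}
The module $\Hom_P(J^*,P/J^*)$ vanishes in degrees less than $-w$.
\end{lem}

\begin{proof}
A homomorphism of degree $-\lambda<-w$ lifts to maps
$\varphi_j:L_j\to L_{j-1}$ of degree $-\lambda$, for $1\leq j\leq c$, with
$\partial_{j-1}\varphi_j=\varphi_{j-1}\partial_j$ for $j\geq2$. The entries
of $\varphi_j$ have degree $d_j-d_{j-1}-\lambda$. Hence $\varphi_j=0$ for
at least one $j$.

Suppose that $\varphi_j=0$ with $j\geq2$. Then
$\varphi_{j-1}\partial_j=0$. Since $j-1<c$, we have
$\Ext_P^{j-1}(P/J^*,P)=0$. So $\varphi_{j-1}=\sigma\partial_{j-1}$ for an
endomorphism $\sigma$ of $L_{j-2}$ of degree $-\lambda$. All generators of
$L_{j-2}$ have the same degree, which forces $\sigma=0$. By descending
induction $\varphi_1=0$, so the homomorphism is zero.
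\end{proof}

\begin{lem}\label{volume}
The function $\kappa(u)-(1-u^w)^c$ is either identically zero or positive
on the interval $(0,1)$.
\end{lem}

\begin{proof}
The polynomial $\kappa$ vanishes to order $c$ at $u=1$. As in \cite{H-K},
the Vandermonde determinant shows that it is the only polynomial
$1+\sum_{j=1}^ca_ju^{d_j}$ with this property. For $0<u<1$, let $V_c(u)$ be
the volume of
\[
\Delta(u)=\{s\in[0,1]^c: s_1^{1/d_1}\cdots s_c^{1/d_c}\geq u\}.
\]
Starting from $V_0=1$, we have
\[
V_c(u)=\int_{u^{d_c}}^1V_{c-1}\bigl(us^{-1/d_c}\bigr)\,ds.
\]
Since the $d_j$ are distinct, induction shows that $V_c(u)$ has the form
$1+\sum a_ju^{d_j}$. Moreover $\Delta(u)\subseteq\prod_j[u^{d_j},1]$, so
$V_c$ vanishes to order at least $c$ at $u=1$. Thus $V_c=\kappa$.

For the sequence $(w,2w,\dots,cw)$, the same uniqueness shows that the
volume is $(1-u^w)^c$. Now $d_j\geq jw$ for all $j$, and the volume of
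$\Delta(u)$ increases strictly with each $d_j$. The lemma follows.
\end{proof}

Choose $\x=x_1,\dots,x_v\in S$ whose images generate the maximal ideal
$\n_F$ of $F$. For $a\in\mathbb Z$ put
\[
S_a=\sum_{i\geq0}\m^i(\x)^{a-wi},
\]
where a nonpositive power of an ideal is the unit ideal. The next lemma is
the weighted form of Herzog's criterion.

\begin{lem}\label{weighted}
We have
\[
\sum_{a\geq0}\ell(S/S_{a+1})\,u^a=\frac{h_R(u^w)\,h_F(u)}{1-u}.
\]
\end{lem}

\begin{proof}
We may assume that $S$ is complete. By \cite[1.1 and 1.5]{A-F-H}, the map
$R\to S$ has a minimal Cohen factorization. That is, $S=T/\fk$, where $T$
is a complete local ring flat over $R$, and $Q=T/\m T$ is regular of
dimension $v$. Let $\fq$ be the maximal ideal of $Q$ and let $J=\fk Q$, so
that $F=Q/J$ and $P=\gr Q$. Lift $\x$ to $T$ and define $T_a$ in the same
way as $S_a$. By flatness, a minimal generating set of $\m^j$ gives
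compatible identifications
\[
\m^jT/\m^{j+1}T=Q^{\rho_j},\qquad \m^jS/\m^{j+1}S=F^{\rho_j},
\qquad\text{where }\rho_j=H_R^{(0)}(j).
\]

Choose $f_1,\dots,f_p\in J$ whose initial forms $f_i^*$ have degree $d$ and
generate $J^*$. Successive approximation and Krull's intersection theorem
give
\begin{equation}\label{basis}
J\cap\fq^a=\fq^{a-d}(f_1,\dots,f_p)\quad\text{for all }a.
\end{equation}

\medskip

\emph{Step 1.} For all $a$ and all $j\geq0$,
\begin{equation}\label{meet}
T_a\cap\m^jT=\m^jT_{a-wj}.
\end{equation}
Over $Q$, the relations among the monomials of degree $b$ in $\x$ are
generated by binomial relations, and these hold in $T$. Hence
$(\x)^b\cap\m T=\m(\x)^b$. By induction on $j$, it suffices to show that
an element $y\in\m^jT_{a-wj}\cap\m^{j+1}T$ lies in $\m^{j+1}T_{a-w(j+1)}$.
Modulo the latter ideal, $y=\sum\tau_\nu y_\nu$, where the $\tau_\nu$ are
minimal generators of $\m^j$ and $y_\nu\in(\x)^{a-wj}$. Since
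$y\in\m^{j+1}T$, each $y_\nu$ lies in $\m T$, and so in $\m(\x)^{a-wj}$.
This proves \eqref{meet}.

\medskip

\emph{Step 2.} For $j\geq1$, call $g_1,\dots,g_p$ a \emph{$j$-lifting} if
each $g_i$ lies in $\fk\cap(T_d+\m^jT)$ and maps to $f_i$ in $Q$. Given a
$j$-lifting and an element
\[
y\in(T_a+\m^jT)\cap(\fk+\m^jT),
\]
we claim that there are $z_i\in T_{a-d}$ with $y-\sum z_ig_i\in\m^jT$. If
$y\in\m T$, then the $z_i$ can also be taken in $\m T$.

Suppose that $y\in\m^sT$ with $0\leq s<j$, and consider its image in
$Q^{\rho_s}$. The coordinates lie in $\fq^{a-ws}$ by \eqref{meet}. They lie
in $J$ because $y$ maps into $\m^{s+1}S$. By \eqref{basis}, there are
$z_i\in\m^s(\x)^{a-d-ws}\subseteq T_{a-d}$ with
$y-\sum z_ig_i\in\m^{s+1}T$. This difference satisfies the same hypotheses
as $y$. Repeating the argument until $s=j$ proves the claim.

\medskip

\emph{Step 3.} A $j$-lifting exists for every $j$. This is clear for $j=1$.
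Given a $j$-lifting, write $g_i=g_i'+e_i$ with $g_i'\in T_d$ and
$e_i\in\m^jT$. Let $\bar e_i\in F^{\rho_j}$ be the image of $e_i$, and let
$\nu$ be the least $\n_F$-adic order of the $\bar e_i$. We claim that
$\nu\geq d-wj$.

Suppose that $\nu<d-wj$. Let $e_i^*\in(\gr F)^{\rho_j}$ be the class of
$\bar e_i$ in degree $\nu$; these classes are not all zero. Consider a
relation $\sum a_i^*f_i^*=0$, where the $a_i^*$ are forms of degree $D-d$.
By \eqref{basis}, the $a_i^*$ lift to elements $a_i\in(\x)^{D-d}$ of $T$
such that $\sum a_ig_i\in\m T$. This sum also lies in
$\fk\cap(T_D+\m^jT)$. By Step~2, after changing the $a_i$ by elements of
$\m T\cap T_{D-d}$, we may assume that $\sum a_ig_i\in\m^jT$. Then
\[
\sum a_ig_i'=\sum a_ig_i-\sum a_ie_i\in T_D\cap\m^jT.
\]
By \eqref{meet}, the image of this element in $F^{\rho_j}$ has order at
least $D-wj$. The $g_i$ vanish in $S$, so this image equals
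$-\sum a_i\bar e_i$. Since $D-wj>D-d+\nu$, we obtain $\sum a_i^*e_i^*=0$.

It follows that $f_i^*\mapsto e_i^*$ defines a nonzero homomorphism
$J^*\to(P/J^*)^{\rho_j}$ of degree $\nu-d<-wj\leq-w$. This contradicts
Lemma~\ref{normal}, and the claim is proved. Consequently
\[
e_i\in\m^j(\x)^{d-wj}+\m^j\fk+\m^{j+1}T.
\]
Subtracting a suitable element of $\m^j\fk$ from each $g_i$ produces a
$(j+1)$-lifting.

\medskip

\emph{Step 4.} We show that the image of $S_a\cap\m^jS$ in $F^{\rho_j}$ is
$\n_F^{a-wj}F^{\rho_j}$. This is clear for $j=0$, and for every $j$ the
image contains $\n_F^{a-wj}F^{\rho_j}$. Let $j\geq1$, and suppose that
$y\in T_a$ maps into $\m^jS$. Take a $(j+1)$-lifting, which is also a
$j$-lifting. Step~2 gives $z_i\in T_{a-d}$ with
\[
y-\sum z_ig_i\in\m^jT\cap(T_a+\m^{j+1}T)=\m^jT_{a-wj}+\m^{j+1}T.
\]
This element has the same image in $S$ as $y$, which gives the reverse
inclusion. Filtering $S/S_a$ by the powers of $\m$, we conclude that
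\[
\ell(S/S_a)=\sum_{j\geq0}\rho_j\,\ell(F/\n_F^{a-wj}).
\]
This is the asserted identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pure}]
Form the set $B$ of Section~2 from generators $t_1,\dots,t_N$ of $\m$
followed by $x_1,\dots,x_v$. The ideal $S_{a+1}$ contains every monomial
$t^\alpha x^\beta$ with $w|\alpha|+|\beta|>a$. By Lemma~\ref{standard},
\[
\ell(S/S_{a+1})\leq\#\{(\alpha,\beta)\in B: w|\alpha|+|\beta|\leq a\}.
\]
Write $\beta=w\gamma+b$ with $0\leq b_i<w$. Then $(\alpha,\gamma)\in B$ and
\[
w|\alpha|+|\beta|=w(|\alpha|+|\gamma|)+|b|.
\]
Put $\theta(u)=(1+u+\dots+u^{w-1})^v$. It follows that $\ell(S/S_{a+1})$ is
at most the coefficient of $u^a$ in $\theta(u)h_S(u^w)/(1-u)$. Set
\[
E(u)=\theta(u)\,h_S(u^w)-h_F(u)\,h_R(u^w).
\]
By Lemma~\ref{weighted}, the series $E(u)/(1-u)$ has nonnegative
coefficients. So $E$ is either identically zero or positive on $(0,1)$.

Now put $z=u^w$ and $G(z)=h_S(z)-h_R(z)/(1-z)^\delta$. Since
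$\theta(u)(1-u)^v=(1-z)^v$ and $v=\delta+c$, we have
\[
G(z)=\frac{E(u)}{\theta(u)}
+\frac{h_R(z)}{(1-z)^v}\bigl(\kappa(u)-(1-z)^c\bigr).
\]
By Lemma~\ref{volume}, $G$ is either identically zero or positive on
$(0,1)$. In the first case $(\mathrm L_0)$ holds with equality.

In the second case, write $G(z)=g(z)/(1-z)^m$ with $g$ a polynomial and
$m\geq0$. A real polynomial that is positive on $(0,1)$ is a nonnegative
linear combination of finitely many products $z^a(1-z)^b$ with
$a,b\in\N$; see \cite[Part VI, Problem 49]{P-S}. Hence $G(z)/(1-z)^i$ has
nonnegative coefficients for all large $i$. Its coefficient of $z^k$ is
$H_S^{(i)}(k)-H_R^{(\delta+i)}(k)$, so $(\mathrm L_i)$ holds.
\end{proof}

\begin{remark}
The integer $i$ in Theorem~\ref{pure} depends on the couple, and the proof
does not show that one can take $i=1$. For arbitrary fibers, the first case
that we leave open is $c=3$. There Theorem~\ref{main} gives Hironaka's
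inequality up to a factor of $2$.
\end{remark}

\end{document}
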